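# Fisher Information Decides When Quantization Is Optimal on Additive Noise Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which property of the noise makes a discrete input optimal? For a large class of additive channels in any dimension, with no analyticity or continuity assumed, we show that it is finiteness of the Fisher information. If the Fisher information is finite, the peak-limited optimal input is finitely supported for an open and dense set of twice continuously differentiable costs. If it is infinite, then for every smooth cost each mass point must be linked to the boundary of the input set by differences of singular points of the noise density. Without such a boundary there are no mass points. For positive scalar densities of bounded variation in the class, a phase transition that is stable under these cost perturbations occurs exactly when the Fisher information is infinite. For the density $\exp(-|z|^\gamma)$ this means $\gamma\le 1/2$. We also show that every piecewise smooth scalar noise with a jump has an absolutely continuous optimal input under a power constraint.

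## I. Introduction

Smith proved that the peak-limited Gaussian channel has a finitely supported capacity-achieving input [1]. His argument has been carried over to many other channels [2]–[5], and recent work counts the mass points in the Gaussian case [6]. The general discreteness theorems in this line use analytic continuation of the information density. They give sufficient conditions and do not apply to a noise density with a jump or a cusp.

For such noise, what is known comes largely from solvable examples, and these point in different directions. Oettli found discrete optimal inputs for certain piecewise constant densities [7]. Exponential noise with a mean constraint gives one mass point and a density [8]. Stapmanns, Eilers, Dias, Kühn and Pfister showed that peak-limited uniform noise has a discrete phase for concave costs and a phase of full support for active convex costs [9]. Zhang showed that the same noise has an absolutely continuous optimal input under a power constraint alone [10]. The authors of [9] ask what determines discreteness in general. They also ask whether their transition persists for generalized Gaussian noise, how much the hardness of the peak constraint matters, and what happens in higher dimensions.

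We address these questions with a single criterion. When the noise has infinite Fisher information, slightly spreading a mass point gains more entropy than any smooth cost can charge. The gain can be prevented only by other input mass that places singularities at the same output locations. Spreading all of that mass together restores the gain, unless some of it is pinned by a hard constraint. When the Fisher information is finite, the information density is twice differentiable, and finite support becomes generic.

The closest analogue we know lies outside information theory. For quadratic interaction energies, strong repulsion excludes atoms and bounds the dimension of minimizers from below [11], whereas mild repulsion gives finite support [12]. We borrow from [11] the idea of testing optimality by spreading mass. Here the functional is not quadratic, and singularities of the noise at distant points can cancel.

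## II. Problem statement

We consider the channel
$$Y=X+N,\qquad X\in\Omega\subseteq\mathbb R^d .$$
The set $\Omega$ is closed, and $\Omega=\mathbb R^d$ means that there is no peak constraint. The noise is independent of $X$ and has a density $p$ with finite differential entropy $h(p)$. An input law $\mu$ gives the output density $f_\mu=p*\mu$, the mutual information $I(\mu)=h(f_\mu)-h(p)$, and the marginal information density
$$i_\mu(x)=\int p(y-x)\log\frac{p(y-x)}{f_\mu(y)}\,dy .$$

Write $D_zg=g(\cdot+z)-g$, and let $H^1$ be the space of $L^2$ functions whose weak gradient is in $L^2$. The Fisher information is $J(p)=4\int|\nabla\sqrt p|^2$ if $\sqrt p\in H^1$, and $J(p)=\infty$ otherwise. A *mass point* is an atom, and a law is *discrete* if it is purely atomic.

**Definition 1 (Optimal input).** Let the cost $c:\Omega\to\mathbb R$ be Borel and bounded below, and let $\lambda\ge0$. An input is *optimal* if it attains a finite maximum of
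$$\mathcal L(\mu)=I(\mu)-\lambda\int c\,d\mu$$
among the laws on $\Omega$ of finite cost. Whenever we vary or construct the cost, we take $\lambda=1$.

Capacity is a concave nondecreasing function of the cost budget $\bar c$. Hence an input that achieves a finite capacity with $\bar c>\inf c$ is optimal, with $\lambda$ any supergradient at $\bar c$. Conversely, an optimal input achieves capacity when the budget equals its own cost.

**Definition 2 (Hard set).** Let $\mathcal O\subseteq\Omega$ be an open subset of $\mathbb R^d$ on which $c$ is locally semiconcave. This means that for every compact $F\subset\mathcal O$ there is a $\Lambda\ge 0$ with
$$c(x+z)+c(x-z)-2c(x)\le\Lambda|z|^2 \tag{1}$$
for all $x\in F$ and all small $z$. We call $\mathcal H=\Omega\setminus\mathcal O$ the *hard set*.

If $c$ is $C^2$ or concave in the interior of $\Omega$, we take $\mathcal H=\partial\Omega$.

**Assumption 3 (Regular noise).** There are positive constants $M,R,a,\beta,C$ such that $p\le M$ and:

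1. At every $z$ with $|z|<2R$, either $p(z)=0$ or $p(z)\ge a$.
2. On each connected component of $\{|z|>R\}$, either $p\equiv0$, or $p$ is positive and $C^1$ with $|\nabla\log p(z)|\le C|z|^{\beta-1}$.
3. $\mathbb E|N|^{2\beta}<\infty$.

No smoothness is required on $\{|z|\le R\}$. The class contains the uniform law on any bounded set of positive measure. It also contains the exponential, Laplace, Cauchy, truncated Gaussian and generalized Gaussian laws, and finite Gaussian mixtures. The results of Section III-C do not need this assumption.

## III. Results

### A. Capacity-achieving input distribution

We begin with three lemmas. The first contains Smith's optimality conditions [1] in the form we need.

**Lemma 4 (Optimality conditions and continuity).** Let the noise be regular and let $\Omega$ be a convex body.

1. Suppose $p$ is positive. Then $|i_\mu|\le C_0$ on $\Omega$, with $C_0$ independent of $\mu$. Every continuous cost has a unique optimal input $\mu$, characterized by
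$$\operatorname{supp}\mu\subseteq\operatorname*{argmin}_\Omega\,(c-i_\mu). \tag{2}$$
This input depends continuously on $c$, from the uniform to the weak topology.
2. Suppose $J(p)<\infty$. Then $p$ is positive up to a null set, and $\mu\mapsto i_\mu$ is continuous from the weak topology to $C^2(\Omega)$.

*Proof.* See Appendix A. ∎

**Lemma 5 (A measure with a mass point does not smooth).** Let $\nu$ be a positive measure of mass at most one that has an atom, and let $B$ be a ball. There is a $\kappa>0$ such that
$$\|\nu*q\|_2\ge\kappa\|q\|_2$$
for every $q\in L^2$ that vanishes outside $B$.

*Proof.* See Appendix B. ∎

**Lemma 6 (Gain from spreading part of the input).** Let $p\le M$. Let $\mu=\nu+\rho$ be an input with $I(\mu)<\infty$ and $\nu,\rho\ge0$, and put $g=p*\nu$ and $r=p*\rho$. Form $\mu_z$ from $\mu$ by translating one quarter of $\nu$ by $z$ and another quarter by $-z$. Then
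$$I(\mu_z)-I(\mu)\ge\frac{\|D_zg\|_2^2}{8M}-\frac12\int|D_z\sqrt g|\,|D_z\sqrt r| . \tag{3}$$

*Proof.* See Appendix C. ∎

**Definition 7 (Singular set and resonance group).** For regular noise, let $\Sigma$ be the set of points that have no neighborhood on which $\sqrt p$ is of class $H^1$. Let $\Gamma$ be the additive group generated by $\Sigma-\Sigma$.

The set $\Sigma$ is a compact subset of $\{|z|\le R\}$, so $\Gamma$ is a countable union of compact sets. By Assumption 3, $\nabla\sqrt p$ is square integrable outside every neighborhood of $\Sigma$. Thus $J(p)=\infty$ exactly when $\Sigma\ne\emptyset$. Uniform noise on $[-b,b]$ has $\Sigma=\{-b,b\}$ and $\Gamma=2b\mathbb Z$.

**Theorem 8 (Main Theorem).** Let the noise be regular.

**I.** Suppose $J(p)<\infty$, and let $\Omega$ be a convex body that is a polytope or has a $C^2$ boundary. There is an open and dense set of costs in $C^2(\Omega)$ for which the optimal input is finitely supported. On this set the number of mass points is locally constant.

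**IIa.** Suppose $J(p)=\infty$. For every $\Omega$, every cost and every optimal input $\mu$, each mass point $x_0$ of $\mu$ satisfies
$$\mu\big((x_0+\Gamma)\cap\mathcal H\big)>0 . \tag{4}$$
In particular, $\mu$ has no mass points if $\mu(\mathcal H)=0$.

**IIb.** Suppose that $\Sigma$ is a single point, or that $d\ge2$ and the noise is uniform on a strictly convex body. Then all mass points of every optimal input lie in $\mathcal H$.

*Proof of Case I.* As in genericity arguments for minimizing measures [13], we change the cost slightly so that a chosen finitely supported law becomes a stable optimum.

Fix $c\in C^2(\Omega)$ and $\delta>0$. Let $\mu$ be the optimal input, and put
$$u=c-i_\mu-\min_\Omega(c-i_\mu).$$
By Lemma 4, $u$ is $C^2$, nonnegative, and zero on $\operatorname{supp}\mu$. By the same lemma there is a law $\mu'$ with finite support $\{x_1,\dots,x_k\}\subseteq\operatorname{supp}\mu$ such that $\|i_{\mu'}-i_\mu\|_{C^2}<\delta$.

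Near each $x_j$ choose $C^2$ coordinates $(t,w)$, centered at $x_j$, in which $\Omega$ is $\mathbb R^l\times K$. Here $K$ is a closed convex cone that contains no line. It is trivial at an interior point and a half-line at a smooth boundary point. Choose a linear function $\ell$ with $\ell(w)\ge|w|$ on $K$.

A partition of unity gives a function $\theta\in C^2(\Omega)$ that equals $|t|^2+\ell(w)$ near each $x_j$ and is positive away from the $x_j$. For $\tau>0$ with $\tau\|\theta\|_{C^2}<\delta$, set
$$c'=c+i_{\mu'}-i_\mu+\tau\theta .$$
Then $\|c'-c\|_{C^2}<2\delta$. Up to a constant, $c'-i_{\mu'}$ equals $V=u+\tau\theta$, whose minimizers are exactly the $x_j$. By (2), $\mu'$ is optimal for $c'$.

Since $x_j$ minimizes $u$, at $x_j$ we have
$$\nabla_t^2V\succeq2\tau\,\mathrm{Id},\qquad \nabla_wV\cdot e\ge\tau\quad\text{for all unit vectors }e\in K .$$
Choose sufficiently small disjoint neighborhoods $U_j=\{|t|<s,\ w\in K,\ |w|<s\}$. Every function $\tilde V$ close enough to $V$ in $C^2$ then has all its minimizers in $\bigcup_jU_j$. It also satisfies $\nabla_t^2\tilde V\succ0$ and $\nabla_w\tilde V\cdot e>0$ throughout each $U_j$. The second inequality forces a minimizer in $U_j$ to have $w=0$. The first then allows at most one minimizer in $U_j$.

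Let $\tilde c$ be close to $c'$ in $C^2$. By Lemma 4, its optimal input $\tilde\mu$ is weakly close to $\mu'$, and $\tilde c-i_{\tilde\mu}$ is $C^2$-close to $V$ up to a constant. By (2), $\tilde\mu$ has at most one support point in each $U_j$ and none elsewhere. By weak closeness it charges every $U_j$. So all costs in a neighborhood of $c'$ give exactly $k$ mass points. The union of these neighborhoods over all $c$ and $\delta$ is the required set. ∎

For Case II we record where the Fisher information diverges. Fix a unit vector $v$ with $\partial_v\sqrt p\notin L^2$, abbreviate $D=D_{\epsilon v}$, and set
$$W_\epsilon=\|D\sqrt p\|_2^2,\qquad \omega_\epsilon=\frac{|D\sqrt p|^2}{W_\epsilon}.$$
Bounded difference quotients would produce a weak derivative in $L^2$, so
$$W_\epsilon/\epsilon^2\to\infty\qquad(\epsilon\to0). \tag{5}$$
Outside any neighborhood of $\Sigma$, the integral of $|D\sqrt p|^2$ is $O(\epsilon^2)$. Hence, along some sequence $\epsilon\to0$, the densities $\omega_\epsilon$ converge weakly to a probability measure $\omega$ on $\Sigma$. All limits below are taken along this sequence.

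**Lemma 9 (Mass points require resonance).** Let the noise be regular with $J(p)=\infty$, and let $\mu$ be optimal. Let $0\le\nu\le\mu$, and suppose that $\nu$ has an atom and $\nu(\mathcal H)=0$. Then $\omega*\nu$ and $\omega*(\mu-\nu)$ are not mutually singular.

*Proof.* Suppose that they are mutually singular.

*Step A: the gain has order $W_\epsilon$.* Let $B=\{|z|<3R/2\}$. Everywhere we have $|Dp|\le2\sqrt M\,|D\sqrt p|$. On $B$, for $\epsilon<R/2$, Assumption 3 gives $|Dp|\ge\sqrt a\,|D\sqrt p|$. Therefore
$$\|1_BDp\|_2^2\ge aW_\epsilon-O(\epsilon^2),\qquad\|1_{B^c}Dp\|_2=O(\epsilon).$$
Apply Lemma 5 to $1_BDp$ and use (5). This gives a $\kappa_1>0$ such that, for small $\epsilon$,
$$\|\nu*Dp\|_2\ge\kappa_1\sqrt{W_\epsilon}. \tag{6}$$

*Step B: the overlap vanishes.* Put $\alpha_\epsilon=\omega_\epsilon*\nu$ and $\alpha'_\epsilon=\omega_\epsilon*(\mu-\nu)$. Their weak limits $\alpha$ and $\alpha'$ are mutually singular. For any $\delta>0$ there is thus a continuous $\chi:\mathbb R^d\to[0,1]$ with $\int\chi\,d\alpha<\delta$ and $\int(1-\chi)\,d\alpha'<\delta$. By Cauchy–Schwarz,
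$$\int\sqrt{\alpha_\epsilon\alpha'_\epsilon}\le\Big(\int\chi\,\alpha_\epsilon\Big)^{1/2}+\Big(\int(1-\chi)\,\alpha'_\epsilon\Big)^{1/2}.$$
The upper limit is at most $2\sqrt\delta$. Since $\delta$ is arbitrary,
$$\int\sqrt{\alpha_\epsilon\alpha'_\epsilon}\to0 . \tag{7}$$

*Step C: comparison with the cost.* Given $\eta>0$, choose a compact $F\subset\mathcal O$ with $\nu(F^c)\le\eta$. Let $\nu_F$ be the restriction of $\nu$ to $F$, and put $g=p*\nu_F$ and $r=p*(\mu-\nu_F)$.

Spread $\nu_F$ as in Lemma 6, with $z=\epsilon v$. For small $\epsilon$ the new input lies in $\Omega$, and by (1) its cost exceeds that of $\mu$ by at most $\Lambda\epsilon^2/4$. Optimality and (3) give
$$\frac{\|Dg\|_2^2}{8M}\le\frac12\int|D\sqrt g|\,|D\sqrt r|+\frac{\lambda\Lambda\epsilon^2}{4}. \tag{8}$$

By (6) and Young's inequality,
$$\|Dg\|_2\ge(\kappa_1-2\sqrt M\eta)\sqrt{W_\epsilon}.$$
For any finite positive measure $\sigma$, the triangle inequality in $L^2(\sigma)$ gives the pointwise bound $|D\sqrt{p*\sigma}|^2\le W_\epsilon\,(\omega_\epsilon*\sigma)$. Consequently
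$$\int|D\sqrt g|\,|D\sqrt r|\le W_\epsilon\int\sqrt{\alpha_\epsilon}\Big(\sqrt{\alpha'_\epsilon}+\sqrt{\omega_\epsilon*(\nu-\nu_F)}\Big)\le W_\epsilon\big(o(1)+\sqrt\eta\big),$$
where the last step uses (7) and Cauchy–Schwarz.

Divide (8) by $W_\epsilon$ and let $\epsilon\to0$ with $F$ fixed. The cost term disappears by (5). For every small $\eta$ we obtain
$$(\kappa_1-2\sqrt M\eta)^2\le4M\sqrt\eta .$$
Since $\kappa_1$ does not depend on $\eta$, this fails as $\eta\to0$. ∎

*Proof of Case IIa.* Let $E=x_0+\Gamma$, and suppose $\mu(E\cap\mathcal H)=0$. Take $\nu=\mu|_E$ and fix $z_0\in\Sigma$. For any $z\in\Sigma$, we have $x+z\in E+z_0$ if and only if $x\in E$. Hence $\omega*\nu$ is carried by $E+z_0$, while $\omega*(\mu-\nu)$ gives this set no mass. This contradicts Lemma 9. ∎

*Proof of Case IIb.* If $\Sigma$ is a single point, then $\Gamma=\{0\}$ and the claim is (4).

Now let the noise be uniform on a strictly convex body $Q$. Use coordinates $(y,t)$ with $t$ along $v$, and write $Q=\{y\in Q',\ t_-(y)\le t\le t_+(y)\}$. The function $t_+$ is strictly concave and $t_-$ is strictly convex. Integration along lines parallel to $v$ shows that $\omega$ is the law of $(y,t_\pm(y))$, with $y$ uniform on $Q'$ and an independent fair sign.

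We claim that $\omega(\partial Q+z)=0$ for every $z=(z',s)\ne0$. Since $\partial Q'$ is Lebesgue null, it suffices to consider the solutions $y$ of four equations.

- The equation $t_+(y)-t_+(y-z')=s$ has no solution if $z'=0$. If $z'\ne0$, its left side is strictly monotone along lines parallel to $z'$.
- The equation $t_+(y)-t_-(y-z')=s$ has a strictly concave left side, so it has at most two solutions on each line.
- The two equations with $t_+$ and $t_-$ exchanged are treated in the same way.

Since $d-1\ge1$, all four solution sets are null, which proves the claim.

Let $\nu$ be an atom of $\mu$ at a point $x_0\in\mathcal O$, taken with its full mass. Then $\omega*\nu$ is carried by $x_0+\partial Q$. By the claim, $\omega*(\mu-\nu)$ gives this set no mass. This contradicts Lemma 9. ∎

### B. Phase transitions

The two cases of the Main Theorem combine into a necessary and sufficient condition.

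**Theorem 10 (Criterion for quantization).** For regular noise the following are equivalent.

1. $J(p)<\infty$.
2. Every finitely supported law is optimal for some $C^2$ cost on $\mathbb R^d$.
3. For some $C^2$ cost on $\mathbb R^d$, an optimal input has a mass point.

If $p$ is positive and $\Omega$ is as in Case I, they are also equivalent to:

4. The optimal input is finitely supported for a dense set of costs in $C^2(\Omega)$.

*Proof.* Assume 1, and let $\mu$ be finitely supported. By Lemma 4 applied to large balls, $c=i_\mu$ is $C^2$ on $\mathbb R^d$, and it is nonnegative. This is the matched cost of [14]. Every $\mu'$ of finite cost satisfies
$$I(\mu')-\int i_\mu\,d\mu'=-D_{\rm KL}(f_{\mu'}\|f_\mu)\le0,$$
with equality at $\mu$. So 2 holds. Clearly 2 implies 3, and 3 implies 1 by Case IIa with $\mathcal H=\emptyset$.

Case I shows that 1 implies 4. Conversely, let $p$ be positive with $J(p)=\infty$. Consider the nonempty open set of costs with
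$$\min_{\partial\Omega}c>\min_\Omega c+2C_0 . \tag{9}$$
By (2), their optimal inputs do not charge $\partial\Omega$. By Case IIa these inputs have no mass points, so 4 fails. ∎

We say that a channel with $\Omega=[0,A]$ has a *stable phase transition* if the set of costs with finitely supported optimal input and its complement both have nonempty interior in $C^2([0,A])$. This topology fits the transition in [9], which is governed by the curvature of the cost.

**Theorem 11 (Existence of a phase transition).** Let $d=1$, and let $p$ be regular, positive and of bounded variation. For every $A>0$, a stable phase transition occurs if and only if $J(p)=\infty$.

In that case, the optimal input for $c(x)=k\,x(A-x)$ is supported on $\{0,A\}$ for all large $k$, and has no mass points for all large $-k$.

*Proof.* If $J(p)<\infty$, Case I rules out a stable transition.

Let $J(p)=\infty$. For large $-k$, condition (9) holds on a neighborhood of $c$, so there are no mass points.

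For large $k$ we use that the functions $i_\mu$ have a common Lipschitz constant $L$. Indeed, the bound (12) in Appendix A gives
$$|i_\mu(x)-i_\mu(x')|\le C'|x-x'|\int(1+|z|^\beta)\,|p'|(dz),$$
and the integral is finite by Assumption 3 and bounded variation. If $\|\tilde c-c\|_{C^2}<1$ and $0<x\le A/2$, then
$$(\tilde c-i_\mu)(x)-(\tilde c-i_\mu)(0)\ge x\,(kA/2-L-1)>0 .$$
The same comparison with the endpoint $A$ holds on $[A/2,A)$. By (2), the support lies in $\{0,A\}$. ∎

**Corollary 12 (Generalized Gaussian noise).** Let $p(z)\propto\exp(-|z|^\gamma)$ on $\mathbb R$, with $0<\gamma<\infty$. A stable phase transition occurs if and only if $\gamma\le1/2$. For these exponents, no cost that is $C^2$ or concave on $(0,A)$ produces a mass point in $(0,A)$. This includes the zero cost.

*Proof.* The integral $\int|z|^{2\gamma-2}p(z)\,dz$ diverges exactly when $\gamma\le1/2$, and then $\Sigma=\{0\}$. Apply Theorem 11 and Case IIb. ∎

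### C. Power constraint and peak constraint

For the two classical constraints we can drop Assumption 3. We use the elementary inequality
$$\frac{s\log s+t\log t}{2}-\frac{s+t}2\log\frac{s+t}2\ \ge\ \frac{(s-t)^2}{4(s+t)}\ \ge\ \frac{(\sqrt s-\sqrt t)^2}{4}. \tag{10}$$
It follows from $(1+x)\log(1+x)+(1-x)\log(1-x)\ge x^2$.

Call a cost on $\mathbb R^d$ *soft* if (1) holds for all $x$ and $z$ with a single $\Lambda$. The power cost $|x|^2$ is soft with $\Lambda=2$.

**Theorem 13 (Soft constraints).** Let $\Omega=\mathbb R^d$, let $c$ be soft, and let $\mu$ be optimal. For every noise density of finite entropy,
$$J(f_\mu)\le d\lambda\Lambda . \tag{11}$$
Moreover:

1. Let $d=1$. Suppose $p$ has bounded variation and is absolutely continuous except for a finite, nonzero number of jumps. Then $\mu$ is absolutely continuous.
2. Let $d=1$ and $p(z)\propto\exp(-|z|^\gamma)$ with $\gamma<1/2$. Then $\mu$ gives no mass to any set of Hausdorff dimension less than $1-2\gamma$.
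3. Let $p$ be any bounded density with compact support. Some soft cost has an optimal input with a mass point if and only if $p\in H^1$.

*Proof.* We use a two-point version of de Bruijn's perturbation [15]. Write $f=f_\mu$, let $v$ be a coordinate vector, and put $f_\pm=f(\cdot\pm\epsilon v)$. Adding an independent fair $\pm\epsilon v$ to the input raises the cost by at most $\Lambda\epsilon^2/2$. By optimality and (10),
$$\frac14\|\sqrt{f_+}-\sqrt{f_-}\|_2^2\le\int\frac{(f_+-f_-)^2}{4(f_++f_-)}\le\frac{\lambda\Lambda\epsilon^2}2 .$$
Hence $\sqrt f\in H^1$. Along a subsequence, the middle integrand divided by $\epsilon^2$ converges to $2(\partial_v\sqrt f)^2$ almost everywhere on $\{f>0\}$. The derivative vanishes almost everywhere on $\{f=0\}$. Fatou's lemma and summation over $v$ give (11).

In particular $\nabla f\in L^1$, and $f\in H^1$ whenever $p$ is bounded.

*Part 1.* Write $p'=q\,dz+\sum_ks_k\delta_{z_k}$ with $q\in L^1$. Since $f'=p'*\mu$ belongs to $L^1$, the singular part $\mu_{\rm s}$ of $\mu$ satisfies $\sum_ks_k\,\delta_{z_k}*\mu_{\rm s}=0$. Taking Fourier transforms,
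$$\hat\mu_{\rm s}(\xi)\sum_ks_ke^{-\mathrm i\xi z_k}=0 .$$
The sum is a nonzero entire function and $\hat\mu_{\rm s}$ is continuous. Thus $\mu_{\rm s}=0$.

*Part 2.* Here $\hat p$ is a multiple of the symmetric $\gamma$-stable density, so it is comparable to $(1+|\xi|)^{-1-\gamma}$ [16]. From $f\in H^1$ we get
$$\int|\hat\mu(\xi)|^2|\xi|^{-2\gamma}\,d\xi<\infty .$$
Up to a constant, this is the Riesz energy $\iint|x-x'|^{-(1-2\gamma)}\,d\mu\,d\mu$. A measure of finite $s$-energy charges no set of dimension less than $s$ [17].

*Part 3.* If $\mu$ has a mass point, Lemma 5 gives
$$\|D_zp\|_2\le\kappa^{-1}\|D_zf\|_2=O(|z|),$$
so $p\in H^1$.

Conversely, let $p\in H^1$. Take $\mu=\frac12\delta_0+\frac12\sigma$, where $\sigma$ has density proportional to $e^{-|x|}$. Then $f_\mu$ is comparable to $e^{-|y|}$, and $\nabla\log f_\mu$ is the sum of a bounded function and a compactly supported $L^2$ function. The cost $c=i_\mu$ therefore has bounded second derivatives
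$$\partial_j\partial_kc(x)=\int\partial_jp(y-x)\,\partial_k\log f_\mu(y)\,dy .$$
It is soft, and $\mu$ is optimal for it as in the proof of Theorem 10. ∎

The power-constrained Gaussian channel attains equality in (11). For uniform noise and the power cost, Part 1 is due to Zhang [10], who also computes the optimal input.

**Theorem 14 (Peak constraints).** Let $d=1$ and $\Omega=[0,A]$.

1. Let $p$ be Lipschitz and positive on $[-b,b]$, and zero elsewhere. For every cost that is locally semiconcave on $(0,A)$, all mass points of an optimal input lie in $2b\mathbb Z\cup(A+2b\mathbb Z)$. If $c=0$ and $A$ is a positive integer multiple of $2b$, a discrete input is optimal if and only if $p$ is uniform.
2. Let $c=0$, and suppose that the capacity $C(A)$ is finite for all $A$. If $p\notin L^q$ for some $q\in(1,\infty)$, then for almost every $A$ no optimal input has a mass point, even at $0$ or $A$. The same holds if $p$ is bounded, has compact support, and satisfies $\limsup_{\epsilon\downarrow0}\|D_\epsilon p\|_2^2/\epsilon=\infty$.

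*Proof.* *Part 1.* The noise is regular with $\Gamma=2b\mathbb Z$, and $\mathcal H=\{0,A\}$. So the first assertion is (4).

Let $c=0$ and $A=2bn$, and suppose that a discrete $\mu$ is optimal. It lives on the $n+1$ points of $2b\mathbb Z\cap[0,A]$, whose outputs do not overlap. Its information is then the entropy of its weights, so the weights are equal. Thus $f_\mu=\tilde p/(n+1)$ on $[-b,A+b]$, where $\tilde p$ is the $2b$-periodic extension of $p$.

For $x\in(0,2b)$, the derivative of $I$ at $\mu$ in the direction $\delta_x-\mu$ is
$$i_\mu(x)-I(\mu)=\int_{-b}^b\tilde p(y-x)\log\frac{\tilde p(y-x)}{\tilde p(y)}\,dy .$$
Optimality forces this relative entropy to vanish for every such $x$. Hence $\tilde p$ is constant. Conversely, for uniform noise these equal weights give a uniform output, which has maximal entropy.

*Part 2.* The function $C(A)$ is nondecreasing, so it has a finite derivative at almost every $A$. Fix such an $A$ and an optimal $\mu$. The average of $\mu$ and its translate by $\epsilon$ is supported on $[0,A+\epsilon]$. By (10),
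$$\tfrac14\|D_\epsilon\sqrt{f_\mu}\|_2^2\le C(A+\epsilon)-C(A)=O(\epsilon).$$
Thus $\sqrt{f_\mu}$ lies in the Sobolev space $H^s$ for all $s<1/2$. By Sobolev embedding, $f_\mu\in L^q$ for all $q\in(1,\infty)$. A mass $m$ at $x_0$ would give $m\,p(\cdot-x_0)\le f_\mu$, and hence $p\in L^q$ for all such $q$.

If $p$ is bounded with compact support, a mass point and Lemma 5 would give $\|D_\epsilon p\|_2^2=O(\epsilon)$. ∎

Part 2 applies to arcsine noise and to Gamma noise with shape parameter less than one. For uniform noise, $\|D_\epsilon p\|_2^2$ has order exactly $\epsilon$. It is therefore as rough, in this sense, as a bounded noise of compact support can be while keeping mass points at a set of amplitudes of positive measure.

### D. Discussion

Mass points have two different origins. With finite Fisher information they arise on their own, and finite support is generic. With infinite Fisher information they exist only through contact with a hard constraint.

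The uniform noise channel is of the second kind. The two grids found in [7] and [9] are the cosets of $\Gamma$ through the two endpoints, which explains why their positions do not depend on the cost. Replacing the upper peak constraint by a smooth penalty, as proposed in [9], leaves only the grid through the lower endpoint. Replacing both constraints leaves no mass points. For noise uniform on a ball in dimension $d\ge2$, there are no interior mass points even under a hard constraint.

Three limits of the results should be noted. Case I is a statement about generic costs and does not decide any prescribed cost. The threshold $\gamma=1/2$ in Corollary 12 refers to stability in $C^2$, and a finer topology on the costs may admit further stable continuous phases. Densities that decay continuously to zero at an edge of their support fall outside Assumption 3, and only Section III-C applies to them.

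## Appendix A. Proof of Lemma 4

Constants below are independent of the law $\mu$ on $\Omega$.

*Part 1.* Integrating the gradient bound in Assumption 3 along rays gives $|\log p(z)|\le C'(1+|z|^\beta)$. Since $\Omega$ is bounded,
$$|\log f_\mu(y)|\le C''(1+|y|^\beta). \tag{12}$$
Together with the moment assumption, this bounds $i_\mu$ on $\Omega$. It also makes the tails of the integral defining $i_\mu$ uniformly small.

The map $x\mapsto p(\cdot-x)$ is continuous from the compact set $\Omega$ to $L^2$. Hence weak convergence $\mu_n\to\mu$ implies $f_{\mu_n}\to f_\mu$ in $L^2$. By (12), the logarithms converge in $L^2$ on every ball. It follows that the $i_\mu$ are continuous and that $i_{\mu_n}\to i_\mu$ uniformly on $\Omega$. So $I(\mu)=\int i_\mu\,d\mu$ is weakly continuous, and an optimal input exists by compactness.

The map $\mu\mapsto f_\mu$ is injective, because $\hat p\ne0$ near the origin and $\hat\mu$ is entire. Strict concavity of entropy then gives uniqueness. If costs converge uniformly, every weak limit point of their optimal inputs is optimal for the limiting cost. This gives continuity in $c$.

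Finally, (12) justifies differentiation under the integral:
$$\frac{d}{dt}I\big((1-t)\mu+t\mu'\big)\Big|_{t=0^+}=\int i_\mu\,d(\mu'-\mu).$$
By concavity, $\mu$ is optimal exactly when $\int(c-i_\mu)\,d(\mu'-\mu)\ge0$ for all $\mu'$. This is (2).

*Part 2.* On the ball $\{|z|<2R\}$, the function $\min(\sqrt{p/a},1)$ is of class $H^1$ and takes only the values $0$ and $1$. It is therefore constant almost everywhere. The constant is not $0$, since Assumption 3 would then give $p=0$ almost everywhere. So $p$ is positive up to a null set. Also $p\in H^1$, because $|\nabla p|\le2\sqrt M\,|\nabla\sqrt p|$.

Let $\chi$ be a smooth cutoff of compact support that equals one on the unit ball. Put $\chi_T=\chi(\cdot/T)$ and
$$i^T_\mu(x)=-h(p)-\int p(y-x)\,\chi_T(y)\log f_\mu(y)\,dy .$$
The convolution of two $H^1$ functions is $C^2$, as one sees by placing one derivative on each factor. Its $C^2$ norm is bounded by a constant times the product of their $H^1$ norms.

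Translation is continuous in $H^1$, so $\mu\mapsto f_\mu$ is continuous from the weak topology to $H^1$. The functions $f_\mu$ are uniformly bounded above and below on $\operatorname{supp}\chi_T$. Hence $\mu\mapsto\chi_T\log f_\mu$ is also continuous into $H^1$. Thus $\mu\mapsto i^T_\mu$ is continuous into $C^2(\Omega)$.

For large $|y|$, Assumption 3 gives $|\nabla\log f_\mu(y)|\le C'|y|^{\beta-1}$. For large $T'>T$, the function $w=(\chi_{T'}-\chi_T)\log f_\mu$ therefore vanishes on $\{|y|<T\}$ and satisfies $|w|+|\nabla w|\le C'|y|^\beta$. For $|y|\ge T$ and $x\in\Omega$ we also have $|\nabla p(y-x)|\le C'|y|^\beta p(y-x)$. Consequently
$$\|i^{T'}_\mu-i^T_\mu\|_{C^2(\Omega)}\le C''\sup_{x\in\Omega}\int_{|y|\ge T}|y|^{2\beta}p(y-x)\,dy .$$
The right side tends to zero as $T\to\infty$. So $i^T_\mu\to i_\mu$ in $C^2(\Omega)$ uniformly in $\mu$, and the limit is continuous in $\mu$. ∎

## Appendix B. Proof of Lemma 5

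We use the Logvinenko–Sereda theorem [18], [19]:

> Let $E\subseteq\mathbb R^d$ be measurable. Suppose there are $L,\delta>0$ such that $E$ occupies at least a fraction $\delta$ of every axis-parallel cube of side $L$. Then for every ball $B$ there is a constant $C_1$ such that $\|\hat q\|_{L^2(\mathbb R^d)}\le C_1\|\hat q\|_{L^2(E)}$ for all $q\in L^2$ that vanish outside $B$.

Translate $\nu$ so that it has mass $m>0$ at the origin. We average its Fourier transform, as in Wiener's lemma. For the cube $Q$ of side $L$ centered at $\xi_0$,
$$\frac1{L^d}\int_Q\hat\nu(\xi)\,d\xi=m+\int_{x\ne0}e^{-\mathrm i\xi_0\cdot x}\prod_{j=1}^d\frac{\sin(Lx_j/2)}{Lx_j/2}\,\nu(dx).$$
By dominated convergence, the last integral tends to zero as $L\to\infty$, uniformly in $\xi_0$. So for some $L$, the average of $|\hat\nu|$ over every such cube is at least $m/2$.

Since $|\hat\nu|\le1$, the set $E=\{|\hat\nu|\ge m/4\}$ occupies at least a fraction $m/4$ of each cube. Thus
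$$\|\hat\nu\hat q\|_2\ge\frac m4\|\hat q\|_{L^2(E)}\ge\frac m{4C_1}\|\hat q\|_2 ,$$
and Plancherel's identity finishes the proof. ∎

## Appendix C. Proof of Lemma 6

Put $g_\pm=g(\cdot\pm z)$, $r_+=r(\cdot+z)$, $f=g+r$ and $f^\pm=g_\pm+r$. The functions $f$ and $f^\pm$ are probability densities bounded by $M$.

Let $\phi(t)=t\log(eM/t)$. On $[0,M]$ it is nonnegative, increasing, concave and subadditive. For a probability density $q\le M$ we have $\int\phi(q)=h(q)+\log(eM)$. Subadditivity and $\int\phi(f)<\infty$ show that all integrals below are finite.

Since $\phi''\le-1/M$ on $(0,M]$,
$$h\Big(\frac{f+f^\pm}2\Big)\ge\frac{h(f)+h(f^\pm)}2+\frac{\|D_zg\|_2^2}{8M}.$$
The output of $\mu_z$ is the average of the two densities $(f+f^\pm)/2$. Concavity gives
$$I(\mu_z)-I(\mu)\ge\frac{\|D_zg\|_2^2}{8M}+\frac{h(f^+)+h(f^-)-2h(f)}4 . \tag{13}$$

Translate $f^-$ and one copy of $f$ by $z$. Using $\phi''(t)=-1/t$, we obtain
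$$
\begin{aligned}
h(f^+)+h(f^-)-2h(f)&=\int\big[\phi(g_++r)+\phi(g+r_+)-\phi(g+r)-\phi(g_++r_+)\big]\,dy\\
&=\int\left(\int_g^{g_+}\!\!\int_r^{r_+}\frac{dt\,ds}{s+t}\right)dy .
\end{aligned}
$$
Since $s+t\ge2\sqrt{st}$, the inner double integral has modulus at most $2\,|D_z\sqrt g|\,|D_z\sqrt r|$. Substituting this into (13) gives (3). ∎

## References

[1] J. G. Smith, "The information capacity of amplitude- and variance-constrained scalar Gaussian channels," *Information and Control*, vol. 18, pp. 203–219, 1971.

[2] A. Tchamkerten, "On the discreteness of capacity-achieving distributions," *IEEE Trans. Inf. Theory*, vol. 50, no. 11, pp. 2773–2778, 2004.

[3] T. H. Chan, S. Hranilovic, and F. R. Kschischang, "Capacity-achieving probability measure for conditionally Gaussian channels with bounded inputs," *IEEE Trans. Inf. Theory*, vol. 51, no. 6, 2005.

[4] J. Fahs and I. Abou-Faycal, "On properties of the support of capacity-achieving distributions for additive noise channel models with input cost constraints," *IEEE Trans. Inf. Theory*, vol. 64, no. 2, pp. 1178–1198, 2018.

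[5] A. Dytso, M. Goldenbaum, H. V. Poor, and S. Shamai, "When are discrete channel inputs optimal? Optimization techniques and some new results," in *Proc. CISS*, 2018.

[6] I M. T. H. Firdaus, L. Barletta, and A. Dytso, "An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel," arXiv:2612.01667, 2026.

[7] W. Oettli, "Capacity-achieving input distributions for some amplitude-limited channels with additive noise," *IEEE Trans. Inf. Theory*, vol. 20, no. 3, pp. 372–374, 1974.

[8] V. Anantharam and S. Verdú, "Bits through queues," *IEEE Trans. Inf. Theory*, vol. 42, no. 1, pp. 4–18, 1996.

[9] J. Stapmanns, L. Eilers, C. Dias, T. Kühn, and J.-P. Pfister, "Phase transitions of the additive uniform noise channel with peak amplitude and cost constraint," arXiv:2510.12427, 2025.

[10] Y. Zhang, "Capacity of uniform noise channels under average input power constraints," arXiv:2607.14352, 2026.

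[11] D. Balagué, J. A. Carrillo, T. Laurent, and G. Raoul, "Dimensionality of local minimizers of the interaction energy," *Arch. Ration. Mech. Anal.*, vol. 209, 2013.

[12] J. A. Carrillo, A. Figalli, and F. S. Patacchini, "Geometry of minimizers for the interaction energy with mildly repulsive potentials," *Ann. Inst. H. Poincaré C*, vol. 34, 2017.

[13] R. Mañé, "Generic properties and problems of minimizing measures of Lagrangian systems," *Nonlinearity*, vol. 9, 1996.

[14] M. Gastpar, B. Rimoldi, and M. Vetterli, "To code, or not to code: Lossy source–channel communication revisited," *IEEE Trans. Inf. Theory*, vol. 49, no. 5, 2003.

[15] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control*, vol. 2, 1959.

[16] V. M. Zolotarev, *One-Dimensional Stable Distributions*. American Mathematical Society, 1986.

[17] P. Mattila, *Fourier Analysis and Hausdorff Dimension*. Cambridge University Press, 2015.

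[18] V. N. Logvinenko and Yu. F. Sereda, "Equivalent norms in spaces of entire functions of exponential type," *Teor. Funktsii Funktsional. Anal. i Prilozhen.*, vol. 20, 1974.

[19] O. Kovrijkine, "Some results related to the Logvinenko–Sereda theorem," *Proc. Amer. Math. Soc.*, vol. 129, 2001.
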